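# A short proof of the product formula for the magnitude cohomology of real hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu determined the mod 2 magnitude cohomology ring of the tope graph of a central real hyperplane arrangement, building on Koizumi's computation of the homology groups. We prove both results from scratch. The groups are read off from an explicit projective resolution whose graded pieces are tensor products of face complexes of one polytope. The products follow by induction, comparing one coefficient in a chain map identity. The proof also works over ℤ, up to sign, and for oriented matroids.

## 1. Introduction

### The theorem

Let $(H_e)_{e\in E}$ be a finite nonempty family of distinct linear hyperplanes in a real vector space, with chosen defining forms. For subsets of $E$, the terms *rank* ($\operatorname{rk}$), *independent* and *basis* refer to these forms. We identify faces and chambers with their sign vectors. The zero set of a face $X$ is $z(X)\subseteq E$, and $S(A,B)$ is the set of coordinates where the chambers $A$ and $B$ differ. Their distance in the tope graph is $|S(A,B)|$.

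The coefficient ring $\Bbbk$ is $\mathbb F_2$ or $\mathbb Z$. A reader interested only in Liu's theorem may ignore the signs of all coefficients.

A *chain* of degree $k$ is a sequence $(A_0,\dots,A_k)$ of chambers with consecutive terms distinct. Its *weight*, or crossing vector, is $\sum_i \mathbf 1_{S(A_{i-1},A_i)}\in\mathbb N^E$. The magnitude complex [HW] is free on the chains, with differential $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$. Here $\partial_i$ deletes $A_i$ if $S(A_{i-1},A_i)\cap S(A_i,A_{i+1})=\varnothing$, and is zero otherwise. The cup product [H] is
$$(\phi\smile\psi)(A_0,\dots,A_{p+q})=\phi(A_0,\dots,A_p)\,\psi(A_p,\dots,A_{p+q}).$$

The differential preserves weight and endpoints. Write $\mathrm{MH}_{k,\alpha}(C)$ and $\mathrm{MH}^{k,\alpha}(C)$ for the homology and cohomology of the chains of weight $\alpha$ that end at $C$. All these chains start at the sign vector
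$$\varepsilon_\alpha C=\big((-1)^{\alpha_e}C_e\big)_{e\in E}.$$

A *$C$-flat* is the zero set of a face of the chamber $C$. This includes $\varnothing$ and $E$. For $\alpha\in\mathbb N^E$, define its *level sets* and the number $\kappa(\alpha)$ by
$$U_j(\alpha)=\{e:\alpha_e\ge j\}\quad(j\geq 1),\qquad \kappa(\alpha)=\sum_{j\ge1}\operatorname{rk}U_j(\alpha).$$
Call $\alpha$ *$C$-admissible* if all its level sets are $C$-flats. In Liu's terminology, $(\alpha,C)$ is tope-admissible.

**Theorem A.** *The modules $\mathrm{MH}_{k,\alpha}(C)$ and $\mathrm{MH}^{k,\alpha}(C)$ are isomorphic to $\Bbbk$ if $\alpha$ is $C$-admissible and $k=\kappa(\alpha)$. Otherwise they are zero.*

For $C$-admissible $\alpha$, let $u_{\alpha,C}$ be a generator of $\mathrm{MH}^{\kappa(\alpha),\alpha}(C)$. Over $\mathbb F_2$ it is unique.

**Theorem B.** *Let $\alpha$ be $B$-admissible and $\beta$ be $C$-admissible. If*
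$$B=\varepsilon_\beta C,\qquad \alpha+\beta\text{ is $C$-admissible},\qquad \kappa(\alpha+\beta)=\kappa(\alpha)+\kappa(\beta),$$
*then $u_{\alpha,B}\smile u_{\beta,C}=\pm u_{\alpha+\beta,C}$. Otherwise the product is zero.*

### Previous proofs

Theorem A is due to Koizumi [K1, Theorem 6.4]; the rank-one formulation is Liu's [L]. The proof rests on two theorems. The first, localization, uses a vanishing theorem for conditional oriented matroids from [KL]. The second, periodicity, uses the Edelman–Walker theorem on tope intervals and Alexander duality.

Theorem B over $\mathbb F_2$ is the main theorem of Liu [L]. That proof takes as input Theorem A and the acyclicity result behind periodicity. It factors each class into single-flat classes and finds generating cycles by homotopy arguments in tope intervals. It then proves a relation for modular pairs of flats using shuffle cycles. Finally it sorts words of flats, controlling the process with initial oriented matroids and a lattice of tight flats.

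Koizumi [K2] later extended Theorem A and the mod 2 product formula to simple oriented matroids. There too the groups are computed by localization and periodicity, with the vanishing theorem replaced by arguments on tope intervals. My comparison with [K2] concerns this foundation; I have not examined its product computation in detail.

### What is new

The contribution is a short proof of both theorems that uses no result of [K1, K2, KL, L].

* An explicit resolution (Proposition 2) gives Theorem A. It replaces localization and periodicity.
* A comparison of one coefficient (Lemma 3) gives Theorem B by induction. No factorization, explicit cycle, modular relation or sorting is needed.

The only topological input is that a polytope is acyclic. As a by-product, the integral formula conjectured in [L] holds up to sign. Section 5 shows that the signs cannot always be removed.

The description of magnitude homology as Tor over the distance algebra, and of the cup product as a Yoneda product, is due to Asao and Ivanov [AI]; we recall what we need. Asao and Wakatsuki [AW] used minimal resolutions to compute the magnitude homology of other graphs.

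## 2. The faces of a chamber

We use three standard facts about arrangements (see [BLSWZ, §§4.1–4.3]).

**(F1)** If $X,Y$ are faces, so are $-X$ and $X\circ Y$. The latter agrees with $Y$ on $z(X)$ and with $X$ elsewhere. In particular, $C$-flats are closed under intersection. Adding a new element to the zero set of a face raises its rank.

**(F2)** Two chambers $A,B$ are joined by a sequence of chambers that changes the coordinates in $S(A,B)$ one at a time, each once. Chambers that differ only at $e$ share a facet in $H_e$.

**(F3)** Modulo $\bigcap_e H_e$, the closure of a chamber $C$ is the cone over a polytope. The $C$-flats correspond, reversing inclusion, to the faces of this polytope, including the empty face. Rank corresponds to codimension.

Fix $C$. By (F3), the augmented cellular cochain complex of the polytope, graded by codimension, is an acyclic chain complex with the $C$-flats as a basis. Its differential is
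$$F\longmapsto\sum_{F'\subset F,\ \operatorname{rk}F'=\operatorname{rk}F-1}[F:F']\,F',\qquad [F:F']=\pm1.$$
For arbitrary sets $W\subseteq U\subseteq E$, let $K(W,U)$ be the subquotient complex spanned by the $C$-flats $F$ with $W\subseteq F\subseteq U$.

The next lemma is a form of the classical fact that the facets of a polytope visible from an outside point form a ball [BM]. We give a direct proof.

**Lemma 1.** *If $D\ne C$ is a chamber and $U=S(C,D)$, then $K(\varnothing,U)$ is acyclic.*

*Proof.* Use induction on $|E|$ and, for a fixed arrangement, downward induction on $|U|$. The case $U=E$ is the acyclic complex above.

Suppose $U\neq E$. By (F2), a first step from $D$ towards $-C$ crosses some $H_e$ with $e\notin U$. By induction, $K(\varnothing,U\cup\{e\})$ is acyclic. Its quotient by the subcomplex $K(\varnothing,U)$ is $K(\{e\},U\cup\{e\})$, so it suffices to show that this quotient is acyclic.

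If the quotient is nonzero, $C$ has a face $X$ with $z(X)\setminus U=\{e\}$. The chamber $X\circ(-D)$ then differs from $C$ only at $e$. Thus both $C$ and $D$ have a facet in $H_e$. These facets are chambers of the arrangement induced on $H_e$, and $H_f\cap H_e$ separates them exactly when $f\in U$. In particular they are distinct. Up to a degree shift, the quotient is the complex of the lemma for these two chambers. It is acyclic by induction on $|E|$. ∎

We need two observations about $C$-admissible vectors.

First, if $\alpha$ is $C$-admissible, then $\varepsilon_\alpha C$ is a chamber. Indeed, let $X_j$ be the face of $C$ with zero set $U_j(\alpha)$, and let $m=\max_e\alpha_e$. Then
$$\varepsilon_\alpha C=X_1\circ(-X_2)\circ X_3\circ\cdots\circ\big((-1)^mX_{m+1}\big).$$

Second, $\alpha'\le\alpha$ coordinatewise if and only if $U_j(\alpha')\subseteq U_j(\alpha)$ for all $j$. Hence, by (F1),
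$$\kappa\text{ is strictly increasing on $C$-admissible vectors.}\tag{1}$$
For two such vectors, write $\alpha'\lessdot\alpha$ if $\alpha'\le\alpha$ and $\kappa(\alpha')=\kappa(\alpha)-1$. This means that exactly one level set, say the $j$th, has been replaced by a smaller $C$-flat of rank one less. In particular $\alpha-\alpha'\in\{0,1\}^E$. In this situation put
$$\sigma(\alpha,\alpha')=(-1)^{\sum_{i<j}\operatorname{rk}U_i(\alpha)}\,[U_j(\alpha):U_j(\alpha')].$$

## 3. The resolution, and proof of Theorem A

The *distance algebra* $\Lambda$ has a $\Bbbk$-basis $\lambda_{A,B}$ indexed by pairs of chambers. Its multiplication is
$$\lambda_{A,B}\lambda_{B,C}=\lambda_{A,C}\quad\text{if }S(A,B)\cap S(B,C)=\varnothing,$$
and all other products of basis elements are zero. It is graded by giving $\lambda_{A,B}$ the weight $\mathbf 1_{S(A,B)}$. Let $\Lambda_+$ be the ideal spanned by the $\lambda_{A,B}$ with $A\ne B$. For a left module $M$, write $\overline M=M/\Lambda_+M$.

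The $\lambda_{B,B}$ are orthogonal idempotents with sum $1$. By a *generator at $B$* we mean the generator $x=\lambda_{B,B}$ of a copy of the projective module $\Lambda\lambda_{B,B}$. This copy has $\Bbbk$-basis $(\lambda_{A,B}\,x)_A$. We compare two graded projective resolutions of $L_C=\overline{\Lambda\lambda_{C,C}}\cong\Bbbk$.

**The bar resolution $Q^C$.** For each chain $(A_0,\dots,A_k)$ ending at $C$, take a generator $[A_0,\dots,A_k]$ at $A_0$, of the same degree and weight. For $k\geq1$ put
$$d[A_0,\dots,A_k]=\lambda_{A_0,A_1}[A_1,\dots,A_k]+[\partial(A_0,\dots,A_k)].$$
This is the usual normalized bar resolution of $L_C$. Its $\Bbbk$-linear contraction sends $\lambda_{A,A_0}[A_0,\dots,A_k]$ to $[A,A_0,\dots,A_k]$ if $A\ne A_0$, and to zero otherwise. By construction, $\overline{Q^C}$ is the magnitude complex of chains ending at $C$.

**The small resolution $P^C$.** For each $C$-admissible $\alpha$, take a generator $[\alpha]$ at $\varepsilon_\alpha C$, of degree $\kappa(\alpha)$ and weight $\alpha$. Define a weight-preserving $\Lambda$-linear map by
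$$d[\alpha]=\sum_{\alpha'\lessdot\alpha}\sigma(\alpha,\alpha')\,\lambda_{\varepsilon_\alpha C,\ \varepsilon_{\alpha'}C}\,[\alpha'].\tag{2}$$

**Proposition 2.** *$P^C$ is a projective resolution of $L_C$.*

*Proof.* The part of weight zero is $\Bbbk\cdot[0]$. We must show that the part $P_\gamma$ of each weight $\gamma\neq0$ is an acyclic complex. Assume $P_\gamma\ne0$, and put $U_j=U_j(\gamma)$ and $m=\max_e\gamma_e$.

A basis element $\lambda_{A,\varepsilon_\alpha C}[\alpha]$ has weight $\gamma$ exactly when $A=\varepsilon_\gamma C$ and $\gamma-\alpha\in\{0,1\}^E$. So $A=\varepsilon_\gamma C$ is a chamber, and the basis of $P_\gamma$ is indexed by the $C$-admissible $\alpha$ with
$$U_{j+1}\subseteq U_j(\alpha)\subseteq U_j\qquad\text{for all }j\ge1.\tag{3}$$

The key point is that *these level sets can be chosen independently*. Any $C$-flats $F_j$ with $U_{j+1}\subseteq F_j\subseteq U_j$ are automatically nested, so they are the level sets of a unique such $\alpha$.

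When (2) is multiplied by $\lambda_{A,\varepsilon_\alpha C}$, the term for $\alpha'$ survives exactly when $\gamma-\alpha'\in\{0,1\}^E$, that is, when $\alpha'$ also satisfies (3). The sign $\sigma$ is the usual tensor product sign. Therefore
$$P_\gamma\cong K(U_2,U_1)\otimes K(U_3,U_2)\otimes\cdots\otimes K(\varnothing,U_m),\tag{4}$$
compatibly with $d$. In particular $d^2=0$.

We claim that $U_m=S(C,D)$ for some chamber $D$. If $m=1$, take $D=A$. If $m\ge2$, the factor $K(U_m,U_{m-1})$ is nonzero, so $C$ has a face $X$ with $U_m\subseteq z(X)\subseteq U_{m-1}$. On $z(X)$, the vector $\gamma$ takes only the values $m-1$ and $m$. Hence $D=X\circ\big((-1)^{m-1}A\big)$ has the required property.

By Lemma 1, the last factor of (4) is acyclic. It is a bounded complex of free modules, so it is contractible, and so is the tensor product. ∎

*Proof of Theorem A.* By the comparison theorem for projective resolutions, there are mutually inverse, weight-preserving, $\Lambda$-linear homotopy equivalences
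$$f^C:P^C\to Q^C,\qquad g^C:Q^C\to P^C.$$
They induce a homotopy equivalence between the magnitude complex $\overline{Q^C}$ and $\overline{P^C}$. The latter is free over $\Bbbk$ on the symbols $[\alpha]$, and its differential is zero by (2). ∎

## 4. Proof of Theorem B

The statement does not depend on the choice of generators, so take $u_{\alpha,C}$ to be the class dual to $[\alpha]\in\overline{P^C}$.

If $B\ne\varepsilon_\beta C$, the product vanishes because the endpoints do not match. Otherwise it lies in $\mathrm{MH}^{\kappa(\alpha)+\kappa(\beta),\,\alpha+\beta}(C)$. By Theorem A, this module is zero unless the other two conditions hold.

Call $(\alpha,\beta,C)$ *compatible* if $\beta$ and $\alpha+\beta$ are $C$-admissible, $\alpha$ is $\varepsilon_\beta C$-admissible, and $\kappa(\alpha+\beta)=\kappa(\alpha)+\kappa(\beta)$. For such a triple write
$$\gamma=\alpha+\beta,\qquad B=\varepsilon_\beta C,\qquad A=\varepsilon_\gamma C,$$
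and define $c(\alpha,\beta,C)\in\Bbbk$ by
$$u_{\alpha,B}\smile u_{\beta,C}=c(\alpha,\beta,C)\,u_{\gamma,C}.$$
It remains to prove that $c(\alpha,\beta,C)=\pm1$.

**Lemma 3.** *If $(\alpha,\beta,C)$ and $(\alpha',\beta,C)$ are compatible and $\alpha'\lessdot\alpha$, then $c(\alpha,\beta,C)=\pm c(\alpha',\beta,C)$.*

*Proof.* Let $\psi$ be a cocycle of degree $q=\kappa(\beta)$ representing $u_{\beta,C}$, supported on chains of weight $\beta$ from $B$ to $C$. Define a $\Lambda$-linear map $\widetilde\psi:Q^C\to Q^B$ by
$$\widetilde\psi[A_0,\dots,A_{p+q}]=\psi(A_p,\dots,A_{p+q})\,[A_0,\dots,A_p],$$
and by zero in degrees below $q$. It commutes with $d$: for $p\ge1$, the value of $\widetilde\psi d-d\widetilde\psi$ on this generator is
$$\pm\psi\big(\partial(A_{p-1},\dots,A_{p+q})\big)\,[A_0,\dots,A_{p-1}]=0.$$
Hence $\Psi=g^B\widetilde\psi f^C:P^C\to P^B$ commutes with $d$. It lowers degree by $q$ and weight by $\beta$.

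An element of $P^B$ of weight $\delta$ involves only generators $[\eta]$ with $\eta\le\delta$. The element $\Psi[\gamma]$ has weight $\alpha$ and degree $\kappa(\alpha)$, so by (1) it is a scalar multiple of $[\alpha]$. Modulo $\Lambda_+$, the map $\widetilde\psi$ is the transpose of $\phi\mapsto\phi\smile\psi$, which identifies the scalar. The same applies to $\gamma'=\alpha'+\beta$. Thus
$$\Psi[\gamma]=c(\alpha,\beta,C)\,[\alpha],\qquad \Psi[\gamma']=c(\alpha',\beta,C)\,[\alpha'].$$

Put $A'=\varepsilon_{\gamma'}C=\varepsilon_{\alpha'}B$, and compare the coefficients of $[\alpha']$ in
$$d\Psi[\gamma]=\Psi d[\gamma]=\sum_{\delta\lessdot\gamma}\pm\lambda_{A,\varepsilon_\delta C}\,\Psi[\delta].$$
On the left, the coefficient is $\pm c(\alpha,\beta,C)\lambda_{A,A'}$. On the right, $\Psi[\delta]$ has weight $\delta-\beta$, so it can involve $[\alpha']$ only if $\gamma'\le\delta$. Since $\gamma'\lessdot\gamma$ and $\delta\lessdot\gamma$, (1) then forces $\delta=\gamma'$. So the coefficient on the right is $\pm c(\alpha',\beta,C)\lambda_{A,A'}$. ∎

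We also use a symmetry. Reversing chains, with the sign $(-1)^{k(k+1)/2}$ in degree $k$, is an automorphism of the magnitude complex. It preserves weights, exchanges endpoints, and reverses the order of cup products up to sign. So, by Theorem A, if $(\alpha,\beta,C)$ is compatible then so is $(\beta,\alpha,A)$, and
$$c(\beta,\alpha,A)=\pm c(\alpha,\beta,C).\tag{5}$$

We now prove $c(\alpha,\beta,C)=\pm1$ for all compatible triples, by induction on $\kappa(\gamma)$. If $\gamma=0$, then $u_{0,C}$ is, up to sign, the indicator of the chain $(C)$, which is idempotent.

Suppose $\gamma\neq0$, and let $n$ be its least positive value. Its support is $G=U_n(\gamma)$, which strictly contains $U_{n+1}(\gamma)$. By (F3), choose a $C$-flat $F$ with
$$U_{n+1}(\gamma)\subseteq F\subset G,\qquad \operatorname{rk}F=\operatorname{rk}G-1.$$
Put $N=G\setminus F$. We will subtract $\mathbf 1_N$ from one of the two factors.

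*Step 1: $\alpha$ and $\beta$ are constant on $N$.* For any $\delta\in\mathbb N^E$ and any independent set $J$,
$$\delta(J):=\sum_{e\in J}\delta_e=\sum_{j\ge1}|J\cap U_j(\delta)|\le\kappa(\delta).\tag{6}$$
By successive extension, choose a basis $I$ of $F$ containing a basis of each $U_j(\gamma)$ with $j>n$. For any $e\in N$, the set $J=I\cup\{e\}$ is a basis of $G$. Hence
$$\alpha(J)+\beta(J)=\gamma(J)=\kappa(\gamma)=\kappa(\alpha)+\kappa(\beta).$$
By (6), $\alpha(J)=\kappa(\alpha)$ and $\beta(J)=\kappa(\beta)$. So $\alpha_e=\kappa(\alpha)-\alpha(I)$ does not depend on $e\in N$, and neither does $\beta_e$. Call these values $a$ and $b$. They satisfy $a+b=n>0$.

*Step 2: $F$ is also a $B$-flat and an $A$-flat.* Let $X_G$ and $X_F$ be the faces of $C$ with zero sets $G$ and $F$. Each of $A$ and $B$ agrees with $C$ outside $G$. By Step 1, each agrees with $C$ or with $-C$ on all of $N$. So each has one of $X_G\circ(\pm X_F)$ as a face, and this face has zero set $F$.

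*Step 3: descent.* By Step 2, $F$ is also a valid choice for the reversed triple $(\beta,\alpha,A)$. By (5), we may therefore assume $a>0$. Put
$$\alpha'=\alpha-\mathbf 1_N,\qquad \gamma'=\gamma-\mathbf 1_N.$$

Passing from $\gamma$ to $\gamma'$ changes only the $n$th level set, from $G$ to $F$. So $\gamma'$ is $C$-admissible and $\kappa(\gamma')=\kappa(\gamma)-1$.

Passing from $\alpha$ to $\alpha'$ changes only the $a$th level set, from $U_a(\alpha)$ to $U_a(\alpha)\cap F$. This is a $B$-flat by Step 2 and (F1), so $\alpha'$ is $B$-admissible. By (1) and (6),
$$\kappa(\alpha)>\kappa(\alpha')\ge\alpha'(J)=\kappa(\alpha)-1.$$

Thus $\alpha'\lessdot\alpha$, and $(\alpha',\beta,C)$ is compatible. Lemma 3 and the induction hypothesis give $c(\alpha,\beta,C)=\pm1$. This proves Theorem B. ∎

## 5. Two complements

Neither is needed for the proof above.

**Oriented matroids.** Facts (F1)–(F3) hold for simple oriented matroids, with the polytope replaced by the regular cell ball formed by the faces of a tope [BLSWZ, §§4.1–4.3]. In Lemma 1, the arrangement induced on $H_e$ becomes the simplification of the contraction by $e$. Nothing else used a realization. So the same proof gives Theorems A and B in the generality of [K2].

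**The signs over ℤ.** In general, no choice of generators makes every sign in Theorem B positive.

Take three lines in $\mathbb R^2$, with consecutive chambers $C_0,C_1,C_2,C_3=-C_0$. By Theorem A there are generating cycles $C_0\to C_1$, $C_1\to C_2$, $C_2\to C_3$ of degree 1, and a generating cycle $C_0\to C_3$ of degree 2 and weight $(1,1,1)$. For each of these four cycles $x$, fix a cocycle $x^*$ of the same degree, weight and endpoints with $x^*(x)=1$.

Now take the product of two copies of this arrangement. For a chamber $D$ of one copy, let $(x^*,D)$ and $(D,x^*)$ be the copies of $x^*$ on chains whose second, respectively first, coordinate is constantly $D$. They represent generators. Suppose some choice of generators makes all signs positive, and write the chosen ones as $s(x,D)\,(x^*,D)$ and $t(D,x)\,(D,x^*)$, with $s,t=\pm1$.

Let $x:A\to A'$ and $y:B\to B'$ be among the four cycles, of degrees $p$ and $q$. The products $(x^*,B)\smile(A',y^*)$ and $(A,y^*)\smile(x^*,B')$ satisfy the conditions of Theorem B and lie in the same summand. The signed shuffle product of $x$ and $y$ is a cycle [HW, §5], on which they take the values $1$ and $(-1)^{pq}$. Hence
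$$s(x,B)\,s(x,B')\,t(A,y)\,t(A',y)=(-1)^{pq}.$$
Multiply these equations over all sixteen pairs $(x,y)$. Each $C_i$ is an endpoint of exactly two of the four cycles, so the left side becomes $1$. The right side becomes $(-1)^{(1+1+1+2)^2}=-1$, a contradiction.
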